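\documentclass[pra,twocolumn,floatfix]{revtex4-1}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\dd}{\text{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Optimal finite-time thermometry of interacting fermions by superlattice modulation spectroscopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider lattice fermions with unknown interactions, filling and trapping potential, one site of which is coupled to a probe well by a superlattice modulation of duration $\tau$. We show that the temperature $T$ can be determined to arbitrary accuracy for every $\tau>0$, even if the modulation is too short to resolve the Fermi edge. We also find the best possible scaling of the error with the number $N$ of runs. It is $N^{-\gamma+o(1)}$, where $\gamma<1/2$ depends only on $k_BT\tau/\hbar$. With imperfect readout, $\gamma=\pi^{-1}\arctan\sinh(\pi k_BT\tau/\hbar)$, and two weak modulation bursts attain this exponent. With ideal readout and arbitrary quantum control the optimal exponent is larger, and we determine it exactly as well. The results are uniform in the system size and include the response beyond linear order.
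\end{abstract}

\maketitle

\section{Introduction}
Fermionic atoms in optical lattices now realize the Hubbard model at temperatures far below the hopping amplitude \cite{Xu2025}. These temperatures are usually inferred by comparing measured correlations with numerical calculations \cite{Xu2025,Bippus2026}. Such a comparison is least reliable where a quantum simulator is most useful, so that thermometers which need no solution of the model are desirable.

Loida, Sheikhan and Kollath \cite{Loida2015} proposed thermometry by (super)lattice modulation. The modulation transfers atoms to an empty band, and the transfer rate displays the Fermi distribution. Their analysis treats non-interacting atoms in one and two dimensions within linear response. It takes the trap and the atom number as input, and the modulation has to last long enough to resolve the Fermi tail. Raman spectroscopy can be used similarly for weak interactions \cite{Bernier2010}.

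For strong interactions one can rely on general properties of equilibrium. The fluctuation-dissipation relation yields the temperature from images of the cloud in a known potential \cite{ZhouHo2011,Hartke2020}. For a local probe the corresponding tool is detailed balance. The work closest to ours is that of Johnson \emph{et al.} \cite{Johnson2016}, who obtain the temperature of a gas with an arbitrary Hamiltonian from the Tasaki-Crooks relation and an impurity qubit. Their finite time window causes spectral leakage, which is small enough for an accuracy of a few percent once the window is about $\pi\hbar/k_BT$ long. The same relation was recently observed in injection and ejection spectra of Fermi polarons, with a residual discrepancy attributed in part to finite resolution \cite{Krom2026}. In x-ray scattering, detailed balance is used through the minimum of an imaginary-time correlation function \cite{Dornheim2022}. The local particle and hole spectra of a lattice gas can be measured by transfer to a probe \cite{Kollath2007}, in particular by modulation-assisted tunneling \cite{Kantian2015,Bohrdt2018}.

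It is thus known that detailed balance gives a model-free thermometer if the frequency resolution is good enough. Precision limits are known for probes in a specified environment \cite{Mitchison2020,Sekatski2022} and for coarse-grained energy measurements \cite{Potts2019}, and $\hbar/k_BT$ bounds thermalization times \cite{Abiuso2025}. To our knowledge, it has remained open which precision a probe can reach in a finite time when the spectrum of the gas is unknown.

In this work we answer this question at the level of the scaling exponent. A finite modulation time does not impose an error floor. It lowers the exponent of the statistical error below the usual value $1/2$, by an amount that we calculate exactly. We construct schemes that attain the exponent and prove that no scheme exceeds it. We borrow Carleman's exponential weights from the theory of analytic continuation \cite{Aizenberg1993}, where harmonic measure is known to govern stability \cite{Trefethen2020}, and the diagonalization of free fermions on an interval \cite{Borchers1999,Casini2009}.

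Section \ref{sec:scheme} defines the setup and states the result. Section \ref{sec:burst} treats thermometry by two weak bursts, and Section \ref{sec:chirp} a chirped scheme that benefits from ideal readout. Section \ref{sec:opt} shows that both are optimal. Two longer derivations are given in the appendices.

\section{Measurement scheme}\label{sec:scheme}
\subsection{The unperturbed setup}
We set $\hbar=k_B=1$. The gas has an arbitrary number-conserving Hamiltonian $H_0$ and is in the grand-canonical state with inverse temperature $\beta$ and chemical potential $\mu$. Let $c$ annihilate an atom of given spin on the contact site, and $c(t)=e^{iH_0t}ce^{-iH_0t}$. With energies $E_n$ and Gibbs weights $p_n$, the local spectral function is the probability measure
\begin{equation*}
\dd A=\sum_{n,m}(p_n+p_m)|\langle m|c|n\rangle|^2\delta(\omega-E_n+E_m)\,\dd\omega .
\end{equation*}
Since $p_n/(p_n+p_m)=f(\omega)=1/(1+e^{\beta(\omega-\mu)})$, we have
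\begin{align}
G_-(t)&\equiv\langle c^\dag c(t)\rangle=\int e^{-i\omega t}f\,\dd A,\nonumber\\
G_+(t)&\equiv\langle c\,c^\dag(t)\rangle=\int e^{i\omega t}(1-f)\,\dd A.\label{eq:G}
\end{align}
Both functions are analytic for $0<\im t<\beta$, and are continuous and bounded by $e^{\beta|\mu|}$ on the closed strip. We also admit infinite ideal gases, for which $A$ can be any probability measure.

If $A$ is a single line, Eq.~\eqref{eq:G} fixes only one combination of $\beta$ and $\mu$. We exclude this case by means of
\begin{equation}
\Sigma=\iint(\omega-\omega')^2\dd\nu\,\dd\nu',\quad \dd\nu=\sqrt{f(1-f)}\,\dd A.
\end{equation}
The class $\mathcal C$ of gases that we consider is defined by
\begin{equation}
\beta_1\le\beta\le\beta_2,\qquad|\mu|\le\mu_0,\qquad\Sigma\ge\Sigma_0,
\end{equation}
with fixed positive bounds. Nothing else is known about the gas.

For example, take the Hubbard model with hopping $J$ and coordination number $z$. The measure $A$ is the spectral measure of $X\mapsto[X,H_0]$ in the vector $c$, for the scalar product $\langle\{X^\dag,Y\}\rangle$. The site operators are orthonormal, so Bessel's inequality shows that $A$ has variance at least $zJ^2$. Its fourth moment is at most $2\|[[c,H_0],H_0]\|^2$, which involves only couplings near the contact. A fixed frequency interval therefore carries half of $\iint(\omega-\omega')^2\dd A\,\dd A'$. This gives a value of $\Sigma_0$ that is independent of the system size, at any interaction strength.

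\subsection{The perturbation}
A superlattice places a probe well next to the contact site, as in Refs.~\cite{Kantian2015,Bohrdt2018}. A large spin-dependent offset suppresses tunneling, and a modulation of the barrier at the offset frequency restores it for one spin state. In the rotating-wave approximation,
\begin{equation}
H_{\text{pert}}=g(t)\,d^\dag c+\text{h.c.},\qquad g(t)=0\ \text{ for }|t|>\tau/2.\label{eq:pert}
\end{equation}
Here $d$ is the probe mode, which has zero energy in the rotating frame, and $g$ is the complex envelope of the modulation. An atom in the probe well does not interact with the gas. We take Eq.~\eqref{eq:pert} as the definition of the model.

\subsection{The detection scheme}
Each of the $N$ runs uses a freshly prepared gas. The probe starts empty ($-$) or filled ($+$), and one detects whether its occupation has changed.

To discuss optimality we allow more. The probe may be controlled in any way, with auxiliary systems and arbitrarily strong coupling to $c$ during the window. In the interaction picture, every outcome probability is then the expectation value of an operator built from the $c(t)$ and $c^\dag(t)$ with $|t|\le\tau/2$. We distinguish two types of schemes.

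\emph{Type I (imperfect readout).} Each run yields one bit, which is misread with a fixed probability $0<p_e<1/2$. A run may be adapted to the earlier bits.

\emph{Type II (ideal readout).} There is no further restriction. Quantum memory between runs and joint measurements are allowed.

\subsection{The attainable precision}\label{sec:result}
Let $\ell=\ln\coth(\pi\tau/2\beta)$ and define
\begin{align}
\gamma_{\text I}&=\frac1\pi\arctan\sinh\frac{\pi\tau}{\beta},\label{eq:g1}\\
\gamma_{\text{II}}&=\frac2\pi\sum_{n=0}^\infty\frac{(-1)^n}{(2n+1)\cosh[(2n+1)\ell]}.\label{eq:g2}
\end{align}
Our result consists of two statements. They hold for either type with its exponent $\gamma$, for every $\tau>0$ and every $\eta>0$.

\emph{(i) There is a scheme whose estimate $\hat\beta$ satisfies
\begin{equation}
|\hat\beta-\beta|\le N^{-\gamma+\eta}\label{eq:main}
\end{equation}
with probability at least $1-1/N$, for all gases in $\mathcal C$ and all $N\ge N_0$. The number $N_0$ depends only on $\eta,\tau,\beta_1,\beta_2,\mu_0,\Sigma_0$ and, for type I, on $p_e$.}

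\emph{(ii) Suppose that $\mathcal C$ contains an ideal gas with $\Sigma>\Sigma_0$ at some $\beta>\beta_1$. Then for each large $N$ it contains two ideal gases, at $\beta$ and at $\beta-N^{-\gamma-\eta}$, whose outcome distributions have a total variation distance that tends to zero as $N\to\infty$, uniformly over all schemes.}

The optimal worst-case error is therefore $N^{-\gamma+o(1)}$. Table \ref{tab} lists some values. For short modulations, $\gamma_{\text I}\simeq\tau/\beta$ and $\gamma_{\text{II}}\simeq2\tau/\beta$. Below, $C$ denotes positive constants that do not depend on $N$. In the proof of (i) they are uniform over $\mathcal C$.

\begin{table}[b]
\caption{The optimal exponents, Eqs.~\eqref{eq:g1} and \eqref{eq:g2}.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccc}
$\tau/\beta$&0.1&0.25&0.5&1\\ \hline
$\gamma_{\text I}$&0.098&0.228&0.370&0.473\\
$\gamma_{\text{II}}$&0.192&0.397&0.496&$>0.499$
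\end{tabular}
\end{ruledtabular}
\end{table}

\section{Thermometry by two-burst modulation spectroscopy}\label{sec:burst}
In this section we prove (i) for type I. We first show that two bursts measure $G_\mp$ on a real interval. We then derive a balance condition that can be tested with these data.

\subsection{The response of the interacting system}
Let $j\ge0$ be a smooth even burst of unit area, supported in $[-s_0,s_0]$, with Fourier transform $\hat\jmath$. We choose
\begin{equation*}
g(t')=\lambda\left[j(t'+t/2)+e^{i\varphi}j(t'-t/2)\right],
\end{equation*}
with a delay $|t|\le\tau'=\tau-2s_0$. The transfer probability is even in $\lambda$, because $d\to-d$ reverses the sign of $g$. Its Dyson series is
\begin{equation}
P_\mp=2\lambda^2\left[\tilde G_\mp(0)+\re e^{\pm i\varphi}\tilde G_\mp(t)\right]+\sum_{n\ge2}P_n\lambda^{2n}.
\end{equation}
Since $\int\|H_{\text{pert}}\|\dd t'\le2\lambda$, we have $|P_n|\le4^{2n}/(2n)!$ for every $H_0$.

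The functions $\tilde G_\mp$ are given by Eq.~\eqref{eq:G} with $\dd A$ replaced by $\hat\jmath^2\dd A$. This measure has mass at most one. For small $s_0$ it has $\Sigma\ge\Sigma_0/2$, because $\hat\jmath\to1$ on bounded intervals and $\sqrt{f(1-f)}$ decays exponentially. We use only these two properties and drop the tilde.

The higher orders are removed by extrapolation. Fix $n_0$ and solve the Vandermonde system $\sum_{l=1}^{n_0}a_ll^{2n}=\delta_{n1}$, $n=1,\dots,n_0$. In each run we draw $t$, $\varphi$ and $l$ uniformly, apply the amplitude $l\lambda$, and record the bit $X$. For a bounded weight $W$, the variable
\begin{equation*}
2\tau'n_0a_l\lambda^{-2}e^{\mp i\varphi}W(t)X/(1-2p_e)
\end{equation*}
has the mean $\int_{-\tau'}^{\tau'}WG_\mp\dd t+O(\lambda^{2n_0}\sup|W|)$. The offset due to misreading drops out in the average over $\varphi$.

We set $\lambda=N^{-1/4n_0}$ and use half of the runs for each sign. By Hoeffding's inequality, the sample mean gives the integral with an error of at most
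\begin{equation}
C\sup|W|\,N^{-1/2+1/2n_0}\sqrt{\ln N},\label{eq:stat}
\end{equation}
except with probability $N^{-3}$. The same data serve for all weights.

\subsection{A balance condition for a finite window}\label{sec:balance}
Let $b$ be a trial value of $\beta$. Only the range $\beta_1/2\le b\le\beta+\beta_1/2$ will matter. Let $\mathcal S$ be the strip $0<\im t<b$, and $\Gamma=[-\tau',\tau']$. We denote by $\Theta$ the bounded harmonic function on $\mathcal S$ that equals one on $\Gamma$ and on its mirror image in the midline $\im t=b/2$, and zero on the rest of the boundary. The Poisson kernel of the strip gives
\begin{equation}
\Theta(s+ib/2)=\frac2\pi\arctan\frac{\sinh(\pi\tau'/b)}{\cosh(\pi s/b)}.
\end{equation}
This function is smooth and even, and it decreases strictly with $|s|$. Its maximum $\theta$ equals $2\gamma_{\text I}$, evaluated at $\tau'/b$.

By mirror symmetry, the normal derivative of $\Theta$ vanishes on the midline. Hence $\Theta=\re\Omega$ for an analytic function $\Omega$ that is real there. With $L=\frac12\ln N$ we define
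\begin{align}
m(t)&=\left[(t^2-\tau'^2)\left((t-ib)^2-\tau'^2\right)\right]^3e^{-(t-ib/2)^2/b^2},\nonumber\\
W_0(t)&=m(t)e^{L\Omega(t)}/Z,\nonumber\\
W_1(t)&=i(t-ib/2)W_0(t)/\sigma^2.\label{eq:W}
\end{align}
The function $k(s)=W_0(s+ib/2)$ is positive and even. We choose $Z$ such that it is a probability density, and $\sigma^2$ is its variance.

From $\Theta\ge\theta-Cs^2$ on the midline we get $Z\ge e^{L\theta}/(C\sqrt L)$. Thus $k\le C\sqrt L$, which implies $\sigma^2\ge1/(CL)$. It follows that
\begin{equation}
|W_{0,1}(t)|\le CL^{3/2}(1+|t|)|m(t)|\,e^{L[\Theta(t)-\theta]}.\label{eq:Wbound}
\end{equation}
We consider the four integrals
\begin{equation}
M_n^\mp=\int_{\im t=b/2}W_n(t)G_\mp(t)\,\dd t,\qquad n=0,1,
\end{equation}
and the balance signal $\Phi(b)=M_1^-M_0^++M_0^-M_1^+$. It is a smeared version of the derivative of $G_-(iy)G_+(iy)$ at $y=b/2$, and thus a fermionic analog of the criterion of Ref.~\cite{Dornheim2022}. The smearing has two essential properties.

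First, it does not displace the zero. We introduce
\begin{equation*}
K_0=\int k(s)\cos\omega s\,\dd s,\quad K_1=\frac1{\sigma^2}\int k(s)\,s\sin\omega s\,\dd s.
\end{equation*}
Equation \eqref{eq:G} gives
\begin{equation*}
M_n^\mp=(\pm1)^ne^{\pm\beta\mu/2}\int K_n(\omega)e^{\pm(b-\beta)\omega/2}\dd\nu .
\end{equation*}
Symmetrizing the product in $\omega$ and $\omega'$, we obtain
\begin{multline}
\Phi(b)=\iint\left[K_1(\omega)K_0(\omega')-K_0(\omega)K_1(\omega')\right]\\
\times\sinh\frac{(b-\beta)(\omega-\omega')}2\,\dd\nu\,\dd\nu'.\label{eq:Phi}
\end{multline}
Hence $\Phi(\beta)=0$ for every $A$ and $\mu$.

Outside any fixed neighborhood of $s=0$, the density $k$ is exponentially small in $L$. Therefore $\sigma\to0$ and $\sigma^{-2}\int s^4k\,\dd s\to0$, so that $K_0\to1$ and $K_1\to\omega$ uniformly on bounded intervals. Moreover, $|K_0|\le1$ and $|K_1|\le|\omega|$. The $M_n^\mp$ are thus bounded, and the integrand of $\Phi/(b-\beta)$ with respect to $\dd A\,\dd A'$ is at most
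\begin{equation*}
C(|\omega|+|\omega'|)^2e^{-\beta_1(|\omega|+|\omega'|)/4}
\end{equation*}
in modulus. We may consequently replace the bracket in Eq.~\eqref{eq:Phi} by $\omega-\omega'$, with an error in $\Phi/(b-\beta)$ that vanishes uniformly in $b$ and over $\mathcal C$. Using $x\sinh x\ge x^2$, we find for large $N$
\begin{equation}
\Phi(b)/(b-\beta)\ge\Sigma_0/8.\label{eq:slope}
\end{equation}

Second, the signal is almost determined by the accessible times. We move the contour from the midline to the lower boundary of $\mathcal S$. Outside $\Gamma$ we have $\Theta=0$ there, and Eq.~\eqref{eq:Wbound} yields
\begin{align}
M_n^\mp&=\int_\Gamma W_nG_\mp\,\dd t+O(L^{3/2}N^{-\theta/2}),\nonumber\\
|W_n(t)|&\le CL^{3/2}N^{(1-\theta)/2}|t^2-\tau'^2|^3\quad\text{on }\Gamma.\label{eq:trunc}
\end{align}

\subsection{The temperature estimate}\label{sec:estimate}
We insert the measured integrals over $\Gamma$ into $\Phi$ and call the real part $\hat\Phi(b)$. The estimate $\hat\beta$ is the first point of the grid $b=\beta_1/2+n/N$, $n=0,1,\dots$, at which $\hat\Phi\ge0$. If there is none below $\beta_2+\beta_1/2$, we set $\hat\beta=\beta_2$. A common positive factor of the data does not affect this sign, so neither $p_e$ nor the absolute modulation amplitude has to be calibrated.

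Let $\delta=N^{-\gamma+\eta}$. We may assume that $\eta$ is so small that $\delta\to0$ uniformly over $\mathcal C$. The exponent $\theta$ is continuous and increasing in $\tau'/b$. We choose $s_0$ small and $n_0$ large. Equations \eqref{eq:stat} and \eqref{eq:trunc} then give
\begin{equation}
|\hat\Phi(b)-\Phi(b)|\le N^{-\gamma+\eta/2}\label{eq:err}
\end{equation}
at all grid points $b\le\beta+\delta$, except with probability $CN\cdot N^{-3}\le1/N$. By Eq.~\eqref{eq:slope}, $\hat\Phi$ is negative at all grid points below $\beta-\delta/2$, and positive at the first one above $\beta+\delta/2$. This proves Eq.~\eqref{eq:main} for type I.

\section{Thermometry by chirped modulation spectroscopy}\label{sec:chirp}
With ideal readout, a rare event has a small absolute shot noise. In this section we use this to measure $G_\mp$ at complex times at the rate $N^{-1/2}$, and thereby prove (i) for type II.

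\subsection{The response to a chirped transfer}
For $b>0$ let $h=\pi\tau/b$ and $\alpha=\tanh(h/2)$. We parametrize the window by a real variable $r$,
\begin{align}
x(r)&=\frac b\pi\operatorname{artanh}\left(\alpha\tanh\frac r2\right),\nonumber\\
x'(r)&=\frac b{2\pi}\frac{\sinh h}{\cosh r+\cosh h}.\label{eq:x}
\end{align}
The subtraction formula for $\tanh$ gives
\begin{multline}
\sinh\frac{\pi[x(r_1)-x(r_2)]}b\\
=\frac{2\pi}b\sqrt{x'(r_1)x'(r_2)}\,\sinh\frac{r_1-r_2}2.\label{eq:mobius}
\end{multline}
The map $x$ is analytic for $|\im r|<\pi$, and it sends $0<\im r<\pi$ into $0<\im x<b/2$. For $|\im r|\le\pi/2$, the point $2x(r)$ lies in the oval
\begin{equation}
\mathcal O(\tau,b)=\left\{t:\ \left|\tanh\frac{\pi t}{2b}\right|\le\alpha,\ |\im t|<\frac b2\right\}.
\end{equation}
The oval is symmetric and convex, since its defining inequality is $\cosh(\pi\re t/b)\le\cosh h\cos(\pi\im t/b)$.

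Let $e(r)\propto x'(r)^q$ be a probability density, where $q$ is an integer. A control system is prepared with the wave function $\sqrt{e(r)}$. In the state $r$ it triggers a complete transfer pulse, $g(t)=\frac\pi2e^{i\kappa r}\delta(t-x(r))$. We record $X=1$ if the initially empty probe is found filled and the control is found in its initial state. This is a linear combination of unitaries \cite{Childs2012}. Up to a phase, it applies exactly the operator $\int e(r)e^{i\kappa r}c(x(r))\dd r$ to the gas. The probability of $X=1$ is
\begin{equation}
p_\kappa=\int\left|\int e(r)e^{i\kappa r-i\omega x(r)}\dd r\right|^2f\,\dd A.\label{eq:pk}
\end{equation}
For $\kappa>0$ we shift $r\to r+iy_0$ with $0<y_0<\pi$. The squared modulus is then at most $Ce^{-2y_0\kappa}\max(1,e^{b\omega})$. If $b\le\beta$, the Fermi function absorbs the last factor, and
\begin{equation}
p_\kappa\le Ce^{-2y_0\kappa}\label{eq:rare}
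\end{equation}
for every gas in $\mathcal C$. The same holds for a filled probe with the opposite phase, where $c$ is replaced by $c^\dag$.

Appendix \ref{app:inv} inverts Eq.~\eqref{eq:pk}, with the following result. Let $b\le\beta$ and $\rho<1$, and let $q$ be large enough. Then one run with a random $\kappa$ yields a function $\hat G_\mp$ with
\begin{equation}
\mathbb E\,\hat G_\mp(t)=G_\mp(t),\qquad\mathbb E|\hat G_\mp(t)|^2\le C(\im t)^{-6}\label{eq:oval}
\end{equation}
for all $t\in\mathcal O(\tau,b)$ with $\im t>0$ and $|\tanh(\pi t/2b)|\le\rho\alpha$.

\subsection{The temperature estimate}
We repeat Section \ref{sec:balance} with a new contour. For $\tau'$ slightly below $\tau$, let $\Gamma$ be the upper boundary of $\mathcal O(\tau',b)$, and let $\mathcal S$ be the strip with the half oval and its mirror image removed.

The map $\xi=\tanh(\pi t/2b)=|\xi|e^{i\psi}$ takes $\mathcal S$ to the half annulus $|\ln|\xi||<\ell'$, $0<\psi<\pi$, where $\ell'=\ln\coth(\pi\tau'/2b)$. The midline becomes $|\xi|=1$. Separation of variables gives
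\begin{equation}
\Theta=\frac4\pi\sum_{n\text{ odd}}\frac{\sin n\psi\,\cosh(n\ln|\xi|)}{n\cosh n\ell'}.
\end{equation}
At the center, $\xi=i$, this is $\theta=2\gamma_{\text{II}}$, evaluated at $\tau'/b$. The maximum principle shows that $\theta$ increases with $\tau'/b$ and that $\gamma_{\text I}<\gamma_{\text{II}}<1/2$.

For $\psi_0<\pi/2$, consider $\Theta(|\xi|,2\psi_0-\psi)-\Theta(|\xi|,\psi)$ on the sector $0<\psi<\psi_0$. It is positive on $\psi=0$ and zero on the other three sides, and therefore positive inside. Thus $\Theta$ again decreases strictly along the midline away from the center. Equations \eqref{eq:slope} and \eqref{eq:trunc} follow as before.

We share the runs equally between the chirps belonging to a fixed finite grid of parameters $b_0$ of spacing $\epsilon_0$. For the trial value $b$ we use the data with $b-2\epsilon_0<b_0\le b-\epsilon_0$. If $\epsilon_0$ is small and $\rho$ is close to one, $\Gamma$ lies in the region of Eq.~\eqref{eq:oval} for this $b_0$. For $b\le\beta+\delta$ and large $N$ we also have $b_0\le\beta$, as required.

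The contour meets the real axis at right angles, so the factor $|t^2-\tau'^2|^3$ in Eq.~\eqref{eq:trunc} compensates the divergence in Eq.~\eqref{eq:oval}. Hence $\int_\Gamma W_n\hat G_\mp\dd t$ has a standard deviation of at most $CL^{3/2}N^{(1-\theta)/2}$. We split the runs into $O(\ln N)$ batches and take the median of the batch means, for real and imaginary parts separately. By the inequalities of Chebyshev and Hoeffding, the error is at most $CL^2N^{-\theta/2}$, except with probability $N^{-3}$. This gives Eq.~\eqref{eq:err}, and Section \ref{sec:estimate} completes the proof of (i).

\section{Optimality of the two schemes}\label{sec:opt}
We now prove (ii). We change the temperature and hide the change by a modification of the spectral function.

\subsection{Two gases with almost the same response}
Let $A_*$ be the spectral function of the given ideal gas. We shift the energy origin to $\mu$, which only multiplies $c(t)$ by a phase. Put $\gamma'=\gamma+\eta$, $\delta=N^{-\gamma'}$ and $\beta'=\beta-\delta$.

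Appendix \ref{app:pair} provides numbers $s_0>0$ and $\tau_1\ge\tau+2s_0$, and a burst $j$ supported in $[-s_0,s_0]$, all independent of $N$. Gas 0 is the ideal gas at $\beta'$ with
\begin{equation}
\dd A_0=(1-\lambda_1)\dd A_*+\lambda_0\hat\jmath^2\frac{\dd\omega}{2\pi},\quad\lambda_1=\lambda_0\!\int\! j^2\dd t,\label{eq:A0}
\end{equation}
where $\lambda_0>0$ is small and fixed. Gas 1 is an ideal gas at $\beta$. Its spectral function $A_1$, constructed in the same appendix, has three properties.

(a) It satisfies $\dd A_1\ge(1-\lambda_1)\dd A_*$.

(b) For $|t|\le\tau$, $\int e^{-i\omega t}\dd A_1=\int e^{-i\omega t}\dd A_0$.

(c) For $|t|\le\tau$, $G_-^{(1)}-G_-^{(0)}=\lambda_0\,j*j*\Delta$. In the complex $s_0$-neighborhood of a set $E$, the function $\Delta$ is analytic and $|\Delta|\le\varepsilon$, where $N\varepsilon^2\to0$. Here $E=[-\tau_1,\tau_1]$ for type I and $E=\mathcal O(\tau_1,\beta)$ for type II.

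By Eq.~\eqref{eq:A0} and (a), both gases belong to $\mathcal C$ for small $\lambda_0$ and $\delta$. By (b), the anticommutators $\{c(t),c^\dag(t')\}$ agree within the window. Any scheme therefore measures one and the same fermionic algebra in two different Gaussian states.

Let $I=[-\tau_1/2,\tau_1/2]$. The one-particle space of this algebra is spanned by the vectors
\begin{equation*}
v_t=\sqrt{1-\lambda_1}\,e^{i\omega t}\oplus\sqrt{\lambda_0}\,j(\cdot-t),\qquad|t|\le\tau/2,
\end{equation*}
in $L^2(A_*)\oplus L^2(I)$. The one-particle density matrix $Q_0$ of gas 0 is the compression of $Q=f_{\beta'}\oplus Q_{\text f}$ to this span. The operator $Q_{\text f}$ has the kernel
\begin{equation}
\int e^{-i\omega(t-t')}f_{\beta'}\frac{\dd\omega}{2\pi}=\frac{i}{2\beta'\sinh[\pi(t-t'+i0)/\beta']}.\label{eq:flat}
\end{equation}
By (c), $Q_1-Q_0$ is the compression of $0\oplus\Delta$, where $\Delta$ now denotes the operator on $L^2(I)$ with kernel $\Delta(t-t')$. The bounds below are uniform over finite-dimensional subspaces of the span, and extend to the full algebra by density.

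\subsection{Imperfect readout}
We multiply $\Delta(t)$ by a smooth cutoff that equals one on $[-\tau_1,\tau_1]$ and vanishes for $|t|\ge\tau_1+s_0/2$. By Cauchy's estimates, the product has a Fourier transform of $L^1$ norm at most $C\varepsilon$. This writes $\Delta$ as a superposition of rank-one operators, so that $\|Q_1-Q_0\|_1\le C\varepsilon$.

The probability of any event changes by at most this trace norm (cf.\ Ref.~\cite{Bittel2024}). Indeed, interpolate linearly from $Q_0$ to $Q_1$ in the eigenbasis of their difference, where only diagonal entries vary. By Wick's theorem, the derivative of $\langle O\rangle$ with respect to such an entry is $\langle O_{11}-O_{00}\rangle$. Here $O_{nn}$ is the block of $O$ with $n$ atoms in that mode. For $0\le O\le1$, the derivative has modulus at most one.

After misreading, both bit values have probability at least $p_e$. The relative entropy of one run is therefore at most $C\varepsilon^2/[p_e(1-p_e)]$, whatever the earlier results. By the chain rule, that of $N$ runs is $O(N\varepsilon^2)$. Pinsker's inequality proves (ii) for type I.

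\subsection{Ideal readout}
We change variables to $t=x(r)$, using Eq.~\eqref{eq:x} with the parameters $\tau_1$ and $\beta'$. By Eq.~\eqref{eq:mobius}, the kernel \eqref{eq:flat} becomes $i/\{4\pi\sinh[(r_1-r_2+i0)/2]\}$. After a Fourier transform, $Q_{\text f}$ is thus the multiplication by $1/(1+e^{2\pi\kappa})$ \cite{Borchers1999,Casini2009}.

The kernel of $\Delta$ becomes
\begin{equation*}
\sqrt{x'(r_1)x'(r_2)}\;\Delta\big(x(r_1)-x(r_2)\big).
\end{equation*}
For $|\im r_{1,2}|\le\pi/2$, the argument lies in $\mathcal O(\tau_1,\beta')$, by convexity and symmetry of the oval. For small $\delta$ this is inside the neighborhood in (c). The kernel is therefore analytic there, with $L^2$ norm at most $C\varepsilon$ on horizontal lines. Shifting both variables by $\pm i\pi/2$ shows that its Fourier transform obeys $\iint e^{\pi|\kappa_1|+\pi|\kappa_2|}|\hat\Delta|^2\le C\varepsilon^2$. In the Hilbert-Schmidt norm this implies
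\begin{equation}
\|Y^{-1/4}\Delta Y^{-1/4}\|_2\le C\varepsilon,\qquad Y=Q_{\text f},\ 1-Q_{\text f}.\label{eq:HS}
\end{equation}

This bound survives a compression by a projector $P$ of finite rank. From $(PQ^{1/2}P)^2\le PQP$ we get $PQ^{1/2}P\le(PQP)^{1/2}$, so that $(PQP)^{-1/4}PQ^{1/4}$ is a contraction. The same holds for $1-Q$.

On $n$ modes, put $Y_i=Q_i\oplus(1-Q_i)$. Both matrices have trace $n$. The relative entropy of the two Gaussian states is $S=\operatorname{Tr}Y_1(\ln Y_1-\ln Y_0)$. For density matrices, the relative entropy of $\varrho_1$ and $\varrho_0$ is at most $\ln\operatorname{Tr}(\varrho_0^{-1/4}\varrho_1\varrho_0^{-1/4})^2$ \cite{MuellerLennert2013}. We apply this to $Y_i/n$ and use $\ln(1+y)\le y$ to find
\begin{equation}
S\le\|Y_0^{-1/4}(Y_1-Y_0)Y_0^{-1/4}\|_2^2\le C\varepsilon^2.
\end{equation}
For $N$ independent gases the relative entropy is $NS\to0$. Pinsker's inequality now covers every joint measurement, which proves (ii) for type II.

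\section{Conclusion}
We have extended modulation thermometry to fermions with arbitrary unknown interactions and trapping potential, in any dimension. The frequency resolution sets no limit on the accuracy. The duration of the modulation instead fixes the rate of convergence, and Eqs.~\eqref{eq:g1} and \eqref{eq:g2} give the best rates. No finite duration restores $N^{-1/2}$, but $\tau=\hbar/k_BT$ already gives $\gamma_{\text I}=0.47$. For the $^{40}$K lattice of Ref.~\cite{Loida2015} at $k_BT=J$, this time is about $0.9$\,ms. The modulation times quoted there for resolving the Fermi tail range from $2.5$ to $23$\,ms.

Our results concern exponents. We have not optimized the prefactors, and we make no claim about the number of runs needed in a particular experiment. The parameter $\Sigma$ is small in a gapped region, so the contact should be placed in a compressible part of the cloud. We have assumed a grand-canonical state and the coupling \eqref{eq:pert}. The chirped scheme is an idealization whose purpose is to show that the quantum limit is attained.

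The lower bound applies to a local probe that is coupled only during the window. It does not restrict imaging of the whole cloud, probes that take part in the equilibration, or schemes that use further knowledge of the gas, such as a model or a bound on its bandwidth. It would be interesting to determine how such knowledge improves the rates found here.

\appendix
\section{Inversion of the chirped response}\label{app:inv}
We derive Eq.~\eqref{eq:oval} for $G_-$. The case of $G_+$ is identical. Equation \eqref{eq:pk} reads $p_\kappa=\int e^{i\kappa w}\tilde p(w)\dd w$, with
\begin{equation*}
\tilde p(w)=\int e(r+w/2)\,e(r-w/2)\,G_-(t)\,\dd r
\end{equation*}
and $t=x(r+w/2)-x(r-w/2)$. Since $\tilde p$ is continuous and integrable and $p_\kappa\ge0$, the function $p_\kappa$ is integrable. By Eq.~\eqref{eq:rare}, $\tilde p$ extends analytically to $0<\im w<\pi$, continuously up to the real axis.

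We draw $\kappa$ from the density $1/[\pi(1+\kappa^2)]$. Then $\frac12X(1+\kappa^2)e^{-i\kappa w}$ is an unbiased estimate of $\tilde p(w)$. We set $\zeta=\tanh(w/4)$. On the upper half of the disk $|\zeta|\le\rho$ we have $\im\zeta/C\le\im w\le4\arctan\rho<\pi$. For $\kappa>0$ we use Eq.~\eqref{eq:rare} with $y_0>4\arctan\rho$, and for $\kappa<0$ we use $p_\kappa\le1$. The estimate and its $w$-derivative then have a root mean square of at most $C(\im\zeta)^{-3}$.

Next we relate $\tilde p$ to $G_-$. For $w>0$, Eq.~\eqref{eq:x} gives
\begin{equation*}
\cosh r=Y\sinh h\sinh\frac w2-\cosh h\cosh\frac w2,
\end{equation*}
with $Y=\coth(\pi t/b)$. For $r>0$ it follows that $\dd r=\dd Y/\sqrt{(Y-Y_+)(Y-Y_-)}$, where
\begin{equation*}
Y_+=\frac{1+\alpha^2\zeta^2}{2\alpha\zeta},\qquad Y_-=\frac{\alpha^2+\zeta^2}{2\alpha\zeta}.
\end{equation*}
We substitute $\xi=\tanh(\pi t/2b)=\alpha\zeta v$ with $0<v\le1$. Then $Y=(\xi+1/\xi)/2$, and
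\begin{align*}
2\xi(Y-Y_+)&=(1-v)(1-\alpha^2\zeta^2v),\\
2\xi(Y-Y_-)&=(1-\alpha^2v)(1-\zeta^2v).
\end{align*}
By Eq.~\eqref{eq:mobius}, the product of the two envelopes is proportional to $[\sinh(\pi t/b)/\sinh(w/2)]^{2q}$. We define
\begin{align*}
\mathcal G(\xi/\alpha)&=\sinh^{2q}(\pi t/b)\,G_-(t),\\
\mathcal P(\zeta)&=C_q\sinh^{2q}(w/2)\,\tilde p(w).
\end{align*}
With a suitable known constant $C_q$, this gives
\begin{align}
\mathcal P(\zeta)&=\int_0^1\frac{B(\zeta,v)\,\mathcal G(\zeta v)}{v\sqrt{1-v}}\,\dd v,\label{eq:abel}\\
B(\zeta,v)&=\frac{1-\alpha^2\zeta^2v^2}{\sqrt{(1-\alpha^2v)(1-\zeta^2v)(1-\alpha^2\zeta^2v)}}.\nonumber
\end{align}
Both sides are analytic in the upper half disk and continuous up to $0<\zeta<1$. The identity therefore holds throughout the half disk. Note that $B$ does not depend on $q$.

Equation \eqref{eq:abel} is of Abel type along each ray $\zeta=\zeta_0e^{-y}$, $y\ge0$. With $F(y)=\mathcal G(\zeta)$, $H(y)=\mathcal P(\zeta)/B(\zeta,1)$ and $v=e^{-z}$, it becomes
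\begin{align*}
H(y)&=\int_0^\infty\mathcal B(y,z)F(y+z)\frac{\dd z}{\sqrt z},\\
\mathcal B(y,z)&=\sqrt{\frac z{1-e^{-z}}}\,\frac{B(\zeta,e^{-z})}{B(\zeta,1)}.
\end{align*}
We have $\mathcal B(y,0)=1$. For $|\zeta_0|\le\rho$, the function $\mathcal B$ and its first derivatives are bounded by $C\sqrt{1+z}$. One more integration yields
\begin{align*}
\int_0^\infty H(y+z)\frac{\dd z}{\sqrt z}&=\int_y^\infty\mathcal K(y,y')F(y')\,\dd y',\\
\mathcal K(y,y+s)&=\int_0^1\frac{\mathcal B(y+us,s-us)}{\sqrt{u(1-u)}}\,\dd u.
\end{align*}
Here $\mathcal K(y,y)=\pi$ and $|\partial_y\mathcal K(y,y')|\le C_0e^{y'-y}$, with $C_0$ independent of $q$. Differentiation gives
\begin{equation}
\pi F(y)=\int_y^\infty\!\partial_y\mathcal K\,F(y')\,\dd y'-\int_0^\infty\!H'(y+z)\frac{\dd z}{\sqrt z}.
\end{equation}
We use the norm $\sup_ye^{(2q-3)y}|F(y)|$, which is finite because $F=O(e^{-2qy})$. The first integral operator has norm at most $C_0/(2q-4)$. We choose $q$ such that this is below $\pi/2$. The Neumann series then expresses $F(0)$ as a bounded linear functional of $H'$.

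We apply this functional to the unbiased estimate of $H'$. Its root mean square is at most $C|\zeta_0|^{2q}(\im\zeta_0)^{-3}e^{-(2q-3)y}$, and the series converges equally when the modulus is replaced by the root mean square. Finally, we divide by $\sinh^{2q}(\pi t/b)$ at $\tanh(\pi t/2b)=\alpha\zeta_0$. Its modulus is comparable to $|\zeta_0|^{2q}$, and $\im t$ is comparable to $\im\zeta_0$. This proves Eq.~\eqref{eq:oval}.

\section{Construction of the two gases}\label{app:pair}
\emph{Geometry.} Let $\Theta$ and $\theta$ be those of Section \ref{sec:burst} or \ref{sec:chirp}, according to the type, for $b=\beta$ and a window $\tau_2>\tau$. We take $\tau_2-\tau$ and $\eta_0>0$ so small that $\theta+2\eta_0<1$ and
\begin{equation}
2\gamma'(1-\eta_0)>\theta+\eta_0.\label{eq:choice}
\end{equation}
Let $\Pi$ be the plane without the slits $|\re t|\ge\tau_2$, $\im t\in\beta\mathbb Z$. For type II we set $\Theta=1$ on the removed half ovals. We then extend $\Theta$ to $\Pi$ with period $i\beta$. It is continuous, at most one, and harmonic where it is below one. Hence $-\Theta$ is subharmonic.

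Fix $\tau<\tau_1<\tau_2$. We choose $s_0\le(\tau_1-\tau)/2$ such that the $3s_0$-neighborhood of $E$ lies in $\Pi$ and has $\Theta>1-\eta_0$.

We have $\Theta\le\theta$ for $|\im t|=\beta/2$, and $\Theta\to0$ for $|\re t|\to\infty$. There is thus a smooth cutoff $\chi$, even in $\re t$ and compactly supported in $|\im t|<\beta/2$, that equals one near all points of this strip with $\Theta\ge\theta+\eta_0$.

\emph{The burst.} The density $\frac32(1-|t|)_+^2$ has the Fourier transform $6(\omega-\sin\omega)/\omega^3$, which lies between $(1+C\omega^2)^{-1}$ and $(1+\omega^2/C)^{-1}$. Let $j$ be the infinite convolution of copies of this density with half widths $s_0/2n^2$, $n\ge1$. It is smooth and supported in $[-s_0,s_0]$, and
\begin{equation*}
C^{-1}e^{-C\sqrt{|\omega|}}\le\hat\jmath(\omega)\le Ce^{-\sqrt{|\omega|}/C}.
\end{equation*}
With $A_0$ from Eq.~\eqref{eq:A0}, we define
\begin{equation}
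R(t)=\int e^{-i\omega t}\,\frac{f_{\beta'}-f_\beta}{\lambda_0\hat\jmath^3}\,\dd A_0.\label{eq:R}
\end{equation}
Since $|f_{\beta'}-f_\beta|\le\delta|\omega|e^{-\beta'|\omega|}$, this function is analytic for $|\im t|\le\beta/2$, with $|R|\le C\delta$.

\emph{An antiperiodic approximation of $R$.} We use H\"ormander's theorem (Ref.~\cite{Hormander1990}, Theorem 4.4.2). If $\phi$ is subharmonic on an open subset of $\mathbb C$ and $\int|F|^2e^{-\phi}<\infty$, then $\bar\partial\tilde u=F$ has a solution with
\begin{equation*}
\int|\tilde u|^2e^{-\phi}(1+|z|^2)^{-2}\dd^2z\le\int|F|^2e^{-\phi}\dd^2z.
\end{equation*}
We extend $\chi R$ antiperiodically under $t\to t+i\beta$ and solve $\bar\partial u=\bar\partial(\chi R)$ on $\Pi$ with the ansatz
\begin{equation*}
u(t)=\frac{e^{\pi t/\beta}\,\tilde u(z)}{\left[1+\sqrt{1-\frac{\sinh^2(\pi t/\beta)}{\sinh^2(\pi\tau_2/\beta)}}\,\right]^4},\qquad z=e^{2\pi t/\beta}.
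\end{equation*}
The principal root is analytic on $\Pi$ and has positive real part. The factor multiplying $\tilde u$ is therefore analytic and antiperiodic. It is at most $Ce^{-3\pi|\re t|/\beta}$ in modulus and is bounded away from zero on the support of $\chi$.

We apply the theorem in the variable $z$ with $\phi=-2L\Theta$, where $L>0$ is now a free parameter. The measure $(1+|z|^2)^{-2}\dd^2z$ is comparable to $e^{-4\pi|\re t|/\beta}\dd^2t$, and $\Theta\le\theta+\eta_0$ where $\bar\partial\chi\ne0$. Over one period we obtain
\begin{equation}
\int|u|^2e^{2L\Theta}e^{2\pi|\re t|/\beta}\dd^2t\le C\Lambda^2,\quad\Lambda=\delta e^{L(\theta+\eta_0)}.\label{eq:horm}
\end{equation}
Averaging $u(t)$ with $\overline{u(-\bar t)}$ preserves the equation and the bound, so we may assume that the two are equal.

The function $D=\chi R-u$ is analytic and antiperiodic on $\Pi$. By the Cauchy-Schwarz inequality, $\int|D|\dd^2t\le C\Lambda$ over one period. Near $E$ we have $\chi=1$, so that $u=R-D$ is analytic there. The mean-value property and Eq.~\eqref{eq:horm} give
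\begin{equation}
|D-R|\le C\Lambda e^{-L(1-\eta_0)}\equiv\varepsilon\label{eq:eps}
\end{equation}
on the $2s_0$-neighborhood of $E$.

\emph{The spectral function.} For $0<y<\beta$, the mean-value property bounds the $L^1$ norm of $D$ on the line $\im t=y$ by $C\Lambda/\min(y,\beta-y)$. The transform $\hat D(\omega)=\int_{\im t=y}e^{i\omega t}D\,\dd t$ is independent of $y$, and it is real by symmetry. We choose $y$ at the distance $\beta/(2+\beta|\omega|)$ from the lower edge if $\omega<0$, and from the upper edge otherwise. This gives $|\hat D|\le C\Lambda(1+|\omega|)f_\beta$.

We fix $L$ such that $\Lambda$ is a sufficiently small constant. Then $a=\hat\jmath\hat D/f_\beta$ decays rapidly and satisfies $|a|\le1$. We set
\begin{equation}
\dd A_1=\dd A_0+\lambda_0\hat\jmath^2a\,\frac{\dd\omega}{2\pi},
\end{equation}
which has property (a).

For real $|t|\le\tau_1$, Fourier inversion and antiperiodicity give
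\begin{align*}
\int e^{-i\omega t}af_\beta\frac{\dd\omega}{2\pi}&=(j*D)(t),\\
\int e^{-i\omega t}a(1-f_\beta)\frac{\dd\omega}{2\pi}&=(j*D)(t+i\beta)=-(j*D)(t).
\end{align*}
The transform of $a$ thus vanishes on $[-\tau_1,\tau_1]$. This proves (b), and the case $t=0$ shows that $A_1$ is normalized.

The first line and Eq.~\eqref{eq:R} give (c) with $\Delta=j*(D-R)$, which is bounded by Eq.~\eqref{eq:eps}. Finally, $\varepsilon\le C\delta^{(1-\eta_0)/(\theta+\eta_0)}$ and $\delta=N^{-\gamma'}$, so Eq.~\eqref{eq:choice} implies $N\varepsilon^2\to0$.

\end{document}
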